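\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=70pt]{geometry}

\newcommand{\C}{\mathcal{C}}
\newcommand{\dmp}{d_{MP}}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}

\title{Convex characters, states and witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A character assigns a state to each leaf (``taxon'') of a phylogenetic tree, and its parsimony score is the least number of mutations needed to explain it. The \emph{maximum parsimony distance} between two trees is the largest difference in score that a character can produce. If this distance is $k$, it is attained by a character that is convex on one of the trees. For binary trees Fischer, Kelk and Vazquez Alferez showed that $2k$ states suffice for such a character, and conjectured that $k+1$ do. We prove this conjecture, for trees of arbitrary degree. Like Kelk, Meuwese and Wagner, we describe characters by their mutation edges and discard those that can be simplified by recolouring. The new ingredient is an inequality that bounds the total effect of many recolourings on the parsimony score. We then show that two binary trees at distance at least $k$ already have distance at least $k$ on some set of at most $3k+1$ taxa. Both bounds are attained for every $k \geq 1$.
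\end{abstract}

\section{Introduction}

A phylogenetic tree describes the ancestry of a set $X$ of species, or \emph{taxa}, which label its leaves. Such trees are inferred from \emph{characters}, which assign a state to each taxon. The \emph{parsimony score} of a character on a tree is the least number of state changes that explains it. A character is \emph{convex} on the tree if each of its states needs to arise only once; see \cite{SempleS03} for background.

Different data often lead to different trees, and one would like to measure the disagreement. The \emph{maximum parsimony distance} $\dmp$ \cite{FischerK16,MoultonW15} does so by asking for a character whose scores on the two trees are as far apart as possible. It is NP-hard to compute, even for binary trees \cite{KelkF17}, and in practice it gives strong lower bounds on the tree bisection and reconnection distance \cite{Wersch22}. The maximum is always attained by a character that is convex on one of the trees \cite{FischerK16}, and exact algorithms work by listing such characters \cite{KelkS17}. It is therefore natural to ask how many states an optimal convex character needs. For binary trees at distance $k \geq 1$, Boes, Fischer and Kelk \cite{BoesFK17} proved that $7k-5$ states suffice. Fischer, Kelk and Vazquez Alferez \cite{FischerKV25} lowered this to $2k$, showed that $k+1$ states can be necessary, and conjectured that $k+1$ is the correct bound.

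In this article we prove the conjecture. The proof does not need the trees to be binary, and it gives a statement at every level: for each $j \leq k$, some convex character with at most $j+1$ states produces a difference of at least $j$. A search through convex characters in order of size can thus recognise when it has found the optimum.

Our approach resembles the method that Kelk, Meuwese and Wagner \cite{KelkMW21} used to obtain exponential-time algorithms for the two-state version of $\dmp$. They represent a candidate character by its mutation edges in the tree where it has the lower score. These edges cut that tree into islands. A candidate is discarded if recolouring an island saves at least as many mutations in this tree as it can save in the other, and only the surviving edge sets (``legal matchings'') are searched. We work with an unrestricted number of states. Recolouring an island then amounts to merging two adjacent states, a step also used in \cite{BoesFK17,FischerKV25}. In \cite{KelkMW21} each island is tested separately. We instead compare all the recolourings at once, and show that their savings in the other tree add up to at most the score on that tree. The conjecture follows from this.

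Our second contribution concerns the number of taxa needed to exhibit a given distance. Two distinct binary trees always differ on some four taxa \cite{SempleS03}. We generalise this: if $\dmp \geq k$, then the same is true after restricting both trees to some set of at most $3k+1$ taxa. For comparison, a bound of $6k-2$ can be obtained by combining \cite{FischerKV25} with the min--max theorem of Erd\H{o}s and Sz\'ekely \cite{ErdosS92}.

Section \ref{sec:pre} fixes notation. Section \ref{sec:ineq} proves the recolouring inequality. Section \ref{sec:states} deduces the conjecture and an algorithm, and Section \ref{sec:taxa} proves the bound on the number of taxa. In the discussion (Section \ref{sec:disc}) we show that both bounds are sharp and return to two-state characters.

\section{Preliminaries}\label{sec:pre}

A \emph{tree on $X$} is an unrooted tree without nodes of degree 2 whose leaves are identified with the elements of the finite set $X$. It is \emph{binary} if all interior nodes have degree 3. We write $n=|X|$. An edge is \emph{pendant} if it is incident to a taxon. For $n \geq 3$ there are at most $n-3$ other edges, and they form the \emph{core tree} of \cite{KelkMW21}. For nonempty $Y \subseteq X$, the tree $T|Y$ is obtained from the minimal subtree of $T$ containing $Y$ by suppressing nodes of degree 2.

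A \emph{character} is a map $f\colon X \to \C$ to a finite set $\C$. Its \emph{states} are the elements of $f(X)$. A \emph{labelling} of $T$ is a map $V(T) \to \C$, and its \emph{mutations} are the edges whose ends have different labels. An \emph{extension} of $f$ is a labelling that agrees with $f$ on $X$. The \emph{parsimony score} $l_f(T)$ is the least number of mutations of an extension, and an extension attaining it is \emph{optimal}. The score depends only on the partition of $X$ induced by $f$. It does not increase when states are merged, and it changes by at most one when the state of a single taxon is changed. A character with $r$ states has score at least $r-1$, and it is \emph{convex on $T$} if equality holds.

\begin{Definition}
For trees $T_1,T_2$ on $X$,
\[
\dmp(T_1,T_2)=\max_f |l_f(T_1)-l_f(T_2)|.
\]
A character attaining the maximum is \emph{optimal}. We write $\dmp^t(T_1,T_2)$ for the maximum over characters with at most $t$ states.
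\end{Definition}

We write $l_f(T|Y)$ for the score on $T|Y$ of the restriction of $f$ to $Y$. This equals the least number of mutations of a labelling of $T$ that agrees with $f$ on $Y$, because subdividing edges and attaching unconstrained subtrees do not affect the minimum. The following lemma is standard (compare \cite{DeenEtAl24}).

\begin{Lemma}\label{lem:restrict}
For trees $T_1,T_2$ on $X$ and nonempty $Y \subseteq X$,
\[
\dmp(T_1|Y,T_2|Y) \leq \dmp(T_1,T_2) \leq \dmp(T_1|Y,T_2|Y)+|X \setminus Y|.
\]
\end{Lemma}

\begin{proof}
Let $f$ be a character on $Y$ whose lower score is, say, on $T_1|Y$. Take a labelling of $T_1$ that agrees with $f$ on $Y$ and has $l_f(T_1|Y)$ mutations, and use its labels to extend $f$ to $X$. Then $l_f(T_1)=l_f(T_1|Y)$ and $l_f(T_2) \geq l_f(T_2|Y)$, which gives the first inequality. For the second, note that restricting a character to $Y$ lowers each of its two scores by an amount between $0$ and $|X \setminus Y|$.
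\end{proof}

\section{An inequality for simultaneous recolourings}\label{sec:ineq}

In this section there is only one tree $T$, and $\C$ is linearly ordered. Suppose that we have several recoloured versions of a character $f$, each with an optimal extension. We want to assemble extensions of $f$ itself from these. To do so we collect the labels at each node into a multiset, throw away the largest ones, and separate what remains into labellings again.

Processing several labellings node by node is the technique behind multimorphisms in valued constraint satisfaction \cite{CohenCJK06}. Lemma \ref{lem:unzip} below is the familiar reason why linear relaxations of labelling problems are exact on trees; see e.g.\ \cite{ChekuriKNZ05}. The resulting inequality has the same shape as Shearer's inequality for entropy \cite{ChungGFS86}.

\begin{Definition}
Let $P$ and $Q$ be multisets over $\C$ of the same size. A \emph{pairing} matches the elements of $P$ bijectively with those of $Q$. We let $\delta(P,Q)$ be the least number of unequal pairs in a pairing. If $P$ is nonempty, $P^-$ denotes $P$ with one copy of its largest element removed.
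\end{Definition}

\begin{Lemma}\label{lem:drop}
If $P$ and $Q$ are nonempty and have the same size, then $\delta(P^-,Q^-) \leq \delta(P,Q)$.
\end{Lemma}

\begin{proof}
Take a pairing with $\delta(P,Q)$ unequal pairs. Let $p$ and $q$ be the largest elements of $P$ and $Q$, where without loss of generality $p \geq q$. If $(p,q)$ is one of the pairs, delete it. Otherwise there are two distinct pairs $(p,q')$ and $(p',q)$ with $q'<q$. The first of them is unequal, since $q'<q\leq p$. Replace these two pairs by the single pair $(p',q')$. In both cases we obtain a pairing of $P^-$ with $Q^-$, and the number of unequal pairs has not increased.
\end{proof}

\begin{Lemma}\label{lem:unzip}
Suppose that each node $v$ of $T$ carries a multiset $P(v)$ of size $m$. Then there are labellings $h_1,\dots,h_m$ of $T$ such that $\{h_1(v),\dots,h_m(v)\}=P(v)$ as multisets for every $v$, and whose total number of mutations is $\sum_{\{u,v\} \in E(T)} \delta(P(u),P(v))$.
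\end{Lemma}

\begin{proof}
Root $T$ at any node and distribute the multiset at the root arbitrarily over the $m$ labellings. Now work downwards. If $u$ has been labelled and $v$ is a child of $u$, choose a pairing of $P(u)$ with $P(v)$ that has $\delta(P(u),P(v))$ unequal pairs, and let $h_i(v)$ be the partner of the copy of $h_i(u)$ assigned to $h_i$. The edge $\{u,v\}$ is then a mutation in exactly $\delta(P(u),P(v))$ of the labellings.
\end{proof}

These two lemmas are all that we need.

\begin{Theorem}\label{thm:ineq}
Let $T$ be a tree on $X$, let $f,f_1,\dots,f_m\colon X \to \C$ be characters, and let $0 \leq q \leq m$ be an integer. Suppose that for every taxon $x$ we have $f_i(x) \geq f(x)$ for all $i$, with strict inequality for at most $q$ values of $i$. Then
\[
(m-q)\, l_f(T) \leq \sum_{i=1}^m l_{f_i}(T).
\]
In particular, for $q=1$,
\begin{equation}\label{eq:savings}
\sum_{i=1}^m \big(l_f(T)-l_{f_i}(T)\big) \leq l_f(T).
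\end{equation}
\end{Theorem}

\begin{proof}
Let $g_i$ be an optimal extension of $f_i$, and let $P(v)$ be the multiset $\{g_1(v),\dots,g_m(v)\}$. For an edge $\{u,v\}$, pairing $g_i(u)$ with $g_i(v)$ shows that $\delta(P(u),P(v))$ is at most the number of $g_i$ that have a mutation on this edge. Let $P'(v)$ be $P(v)$ with its $q$ largest elements removed. Applying Lemma \ref{lem:drop} $q$ times on each edge gives
\[
\sum_{\{u,v\}\in E(T)} \delta(P'(u),P'(v)) \leq \sum_{\{u,v\}\in E(T)} \delta(P(u),P(v)) \leq \sum_{i=1}^m l_{f_i}(T).
\]
For a taxon $x$, the multiset $P(x)$ contains at least $m-q$ copies of $f(x)$ and nothing smaller. Hence $P'(x)$ consists of $m-q$ copies of $f(x)$. The $m-q$ labellings that Lemma \ref{lem:unzip} produces from $P'$ are therefore all extensions of $f$, and each of them has at least $l_f(T)$ mutations.
\end{proof}

\noindent\emph{Remark.} It is essential that all recolourings go upwards in one order. If $T$ is a single edge with one red and one blue end, recolouring either end saves the only mutation, so the two savings add up to $2l_f(T)$.

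\section{Optimal convex characters with $k+1$ states}\label{sec:states}

Let $T_1$ and $T_2$ be trees on $X$, not necessarily binary. We look for characters with a low score on $T_1$ and a high score on $T_2$; the opposite case is symmetric.

\subsection{Irreducible cut sets}

For $M \subseteq E(T_1)$ we call the components of $T_1-M$ \emph{islands}. We let $f_M$ be the character that maps each taxon to its island.

\begin{Definition}
A set $M \subseteq E(T_1)$ is a \emph{cut set} if every island contains a taxon. Its \emph{gain} is
\[
\gamma(M)=l_{f_M}(T_2)-|M|.
\]
A cut set $M$ is \emph{irreducible} if $\gamma(M-e)<\gamma(M)$ for every $e \in M$.
\end{Definition}

Every subset of a cut set is a cut set. If $M$ is a cut set, then $f_M$ has $|M|+1$ states and an extension to $T_1$ with $|M|$ mutations. So $f_M$ is convex on $T_1$, and $\gamma(M)=l_{f_M}(T_2)-l_{f_M}(T_1)$.

Irreducible cut sets play the role of the legal matchings of \cite{KelkMW21}: no island can take the colour of a neighbour without lowering the gain. They need not be matchings, but they do lie in the core tree. Indeed, if $e \in M$ is pendant, then removing $e$ from $M$ changes the state of one taxon only, so $\gamma(M-e) \geq \gamma(M)$.

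The next lemma is the usual reduction to convex characters \cite{FischerK16}.

\begin{Lemma}\label{lem:convex}
For every character $f$ there is a cut set $M$ with $\gamma(M) \geq l_f(T_2)-l_f(T_1)$.
\end{Lemma}

\begin{proof}
Let $M$ be the set of mutations of an optimal extension of $f$ to $T_1$. An island without a taxon could be given the label of an adjacent island, which would save a mutation. So $M$ is a cut set, and $|M|=l_f(T_1)$. Since $f$ is obtained from $f_M$ by merging states, $l_{f_M}(T_2) \geq l_f(T_2)$.
\end{proof}

We now apply Theorem \ref{thm:ineq} to $T_2$, with an order on the states that comes from $T_1$.

\begin{Lemma}\label{lem:marginal}
Every nonempty cut set $M$ satisfies
\[
\sum_{e \in M} \big(\gamma(M)-\gamma(M-e)\big) \leq \gamma(M).
\]
In particular, if $M$ is irreducible then $|M| \leq \gamma(M)$.
\end{Lemma}

\begin{proof}
Contracting the islands of $T_1-M$ gives a tree with edge set $M$. Root this tree at any island, and order the islands linearly so that each parent is larger than its children. Put $f=f_M$.

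An edge $e \in M$ joins an island $B$ to its parent $A$. Let $f_e$ be obtained from $f$ by giving the taxa in $B$ the state $A$. Then $f_e$ induces the same partition as $f_{M-e}$, and $f_e(x) \geq f(x)$ for all $x$. An island has at most one parent, so each taxon is recoloured in at most one of the characters $f_e$. Hence \eqref{eq:savings} applies on $T_2$ and gives
\[
\sum_{e\in M}\big(l_f(T_2)-l_{f_e}(T_2)\big) \leq l_f(T_2).
\]
The term for $e$ equals $\gamma(M)-\gamma(M-e)+1$, and the right-hand side equals $\gamma(M)+|M|$. Subtracting $|M|$ from both sides proves the inequality. If $M$ is irreducible, then $\gamma(M)-\gamma(M-e) \geq 1$ for each $e \in M$, so $|M| \leq \gamma(M)$.
\end{proof}

\begin{Lemma}\label{lem:level}
Let $j \geq 1$ be an integer, and suppose that $l_f(T_2)-l_f(T_1) \geq j$ for some character $f$. Then there is an irreducible cut set $M$ with $|M| \leq j$ and $\gamma(M) \geq j$.
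\end{Lemma}

\begin{proof}
By Lemma \ref{lem:convex} there is a cut set with gain at least $j$. Let $M$ be an inclusion-minimal one, and put $g=\gamma(M)$. Since $\gamma(\emptyset)=0$, the set $M$ is nonempty. By minimality $\gamma(M-e) \leq j-1$ for each $e \in M$, so $M$ is irreducible, and Lemma \ref{lem:marginal} gives
\[
|M|\,(g-j+1) \leq g.
\]
We also have $g \leq j(g-j+1)$, because the difference between the two sides is $(j-1)(g-j) \geq 0$. Dividing by $g-j+1>0$ yields $|M| \leq j$.
\end{proof}

This settles the conjecture.

\begin{Theorem}\label{thm:states}
Let $T_1,T_2$ be trees on $X$ with $\dmp(T_1,T_2)=k$. For every integer $j$ with $0 \leq j \leq k$ there is a character $f$ with at most $j+1$ states that is convex on one of the two trees and satisfies $|l_f(T_1)-l_f(T_2)| \geq j$. In particular, some optimal character is convex on one of the trees and has at most $k+1$ states.
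\end{Theorem}

\begin{proof}
For $j=0$ take a constant character. Otherwise, name the trees so that some optimal character has its lower score on $T_1$, and take $f_M$ for the cut set $M$ of Lemma \ref{lem:level}.
\end{proof}

\begin{Corollary}\label{cor:bounded}
For every $t \geq 1$ we have $\dmp^t(T_1,T_2) \geq \min\{t-1,\dmp(T_1,T_2)\}$. In particular, $\dmp^t(T_1,T_2)=\dmp(T_1,T_2)$ whenever $t>\dmp(T_1,T_2)$.
\end{Corollary}

\subsection{Enumerating cut sets in order of size}

Lemma \ref{lem:level} provides a stopping rule, so no upper bound on the distance has to be known in advance. For binary trees we combine it with the following result of Jones, Kelk and Stougie \cite{JonesKS21}, which builds on \cite{KelkFMW16}: in polynomial time, two binary trees can be reduced to two binary trees with the same distance $k$ and fewer than $560(k+1)$ taxa.

\begin{Theorem}\label{thm:alg}
Given two trees on $n \geq 4$ taxa, their distance $k=\dmp(T_1,T_2)$ can be computed in time $\sum_{s=0}^{k+1}\binom{n-3}{s} \cdot \mathrm{poly}(n)$. For binary trees it can be computed in time $1523^k \cdot \mathrm{poly}(n)$.
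\end{Theorem}

\begin{proof}
Start with $g=0$ and perform rounds $s=1,2,\dots$. In round $s$, list all sets of $s$ edges in the core tree of $T_1$, and likewise for $T_2$. For each set, compute the two scores of the induced character in polynomial time \cite{Hartigan73}, and replace $g$ by their absolute difference if this is larger. Stop at the end of the first round in which $g<s$.

We always have $g \leq k$. Irreducible cut sets lie in the core tree, so Lemma \ref{lem:level} shows that $g \geq \min\{s,k\}$ after round $s$. The algorithm therefore stops after round $k+1$, with $g=k$. For binary trees we first apply the reduction. The number of sets listed per tree is then at most $\sum_{s \leq k+1}\binom{560(k+1)}{s} \leq (560e)^{k+1}$, and $560e<1523$.
\end{proof}

With $2k$ states in place of $k+1$, the same estimate has base $(280e)^2$, which is about $5.8 \cdot 10^5$.

\section{Witnessing the distance on $3k+1$ taxa}\label{sec:taxa}

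In this section all trees are binary. We first show that the score $l$ of a character with $r$ states is already attained on at most $2l-r+2$ taxa. A bound of $2l$ (for $l \geq 1$) follows from \cite{ErdosS92}, but we need the saving of one taxon for each state beyond the second.

Fix a tree $T$ with at least two taxa and a character $f$ with $f(X)=\C$. Root $T$ by subdividing an edge. Let $T_v$ be the subtree below a node $v$, and let $X_v$ be its set of taxa. For $Y \subseteq X_v$, consider the labellings of $T_v$ that agree with $f$ on $Y$. Let $l_v(Y)$ be the least number of mutations of such a labelling, and let $F_v(Y)$ be the set of labels that $v$ receives in those that attain it. For $s \in \C$ put
\[
c_v(Y,s)=\begin{cases} l_v(Y) & s \in F_v(Y),\\ l_v(Y)+1 & s \notin F_v(Y).\end{cases}
\]
This is the least number of mutations when $v$ is given a parent with label $s$.

When $v$ has children $v_1,v_2$, we use the subscript $i$ for $v_i$ and write $Y_i=Y \cap X_{v_i}$. The least number of mutations in $T_v$ with $v$ labelled $s$ is then
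\[
e_v(Y,s)=c_1(Y_1,s)+c_2(Y_2,s).
\]
We use four standard facts about Fitch's algorithm \cite{Fitch71}, which are justified in Appendix A.
\begin{itemize}
\item[(F1)] If $F_1(Y_1) \cap F_2(Y_2) \neq \emptyset$, then $F_v(Y)$ is this intersection and $l_v(Y)=l_1(Y_1)+l_2(Y_2)$. Otherwise $F_v(Y)=F_1(Y_1) \cup F_2(Y_2)$ and $l_v(Y)=l_1(Y_1)+l_2(Y_2)+1$.
\item[(F2)] $F_v(\emptyset)=\C$, and $F_v(Y) \subseteq f(Y)$ if $Y \neq \emptyset$.
\item[(F3)] $l_v(Y) \leq l_v(X_v)$, and if equality holds then $F_v(X_v) \subseteq F_v(Y)$.
\item[(F4)] Removing one taxon from $Y$ lowers $c_v(Y,s)$ by $0$ or $1$.
\end{itemize}

\begin{Lemma}\label{lem:spare}
If $Y \subseteq X_v$ is nonempty and $a \in F_v(Y)$, then there is $x \in Y$ with $c_v(Y-x,a)=l_v(Y)$.
\end{Lemma}

\begin{proof}
We use induction on the size of $T_v$. If $v$ is a leaf, both sides are $0$. Otherwise, (F1) and (F2) show that some child, say $v_1$, has $Y_1 \neq \emptyset$ and $a \in F_1(Y_1)$. By induction there is $x \in Y_1$ with $c_1(Y_1-x,a)=l_1(Y_1)=c_1(Y_1,a)$. Hence $e_v(Y-x,a)=e_v(Y,a)=l_v(Y)$. For $s \neq a$, (F4) gives $e_v(Y-x,s) \geq e_v(Y,s)-1 \geq l_v(Y)-1$. Now $c_v(Y-x,a)$ is the minimum of $e_v(Y-x,a)$ and the numbers $e_v(Y-x,s)+1$ for $s \neq a$, so it equals $l_v(Y)$.
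\end{proof}

\begin{Lemma}\label{lem:witness}
Let $T$ be a binary tree on $X$ and $f$ a character with $r$ states. There is a nonempty set $Y \subseteq X$ with $l_f(T|Y)=l_f(T)$ and $|Y| \leq 2l_f(T)-r+2$.
\end{Lemma}

\begin{proof}
The case $|X|=1$ is trivial, so we may use the notation above. Abbreviate $l_v=l_v(X_v)$ and $F_v=F_v(X_v)$, and put $C_v=f(X_v)$ and $r_v=|C_v|$. We prove the following claim by induction from the leaves upwards. The lemma is the case in which $v$ is the root and $Z=\emptyset$.

\medskip\noindent\emph{Claim. For every node $v$ and every $Z \subseteq C_v \setminus F_v$ there is a nonempty set $Y \subseteq X_v$ with}
\[
l_v(Y)=l_v, \qquad F_v(Y) \cap Z=\emptyset, \qquad |Y| \leq 2l_v-r_v+2+|Z|.
\]
If $v$ is a leaf, then $Z=\emptyset$ and $Y=\{v\}$ works. So let $v$ have children $v_1,v_2$, and put $D=C_1 \cap C_2$. Then $r_1+r_2=r_v+|D|$. In each of the two cases below we choose sets $Z_i \subseteq C_i \setminus F_i$, let $Y_i$ be given by the claim for $v_i$ and $Z_i$, and put $Y=Y_1 \cup Y_2$. By (F2) and (F3),
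\begin{equation}\label{eq:sandwich}
F_i \subseteq F_i(Y_i) \subseteq C_i \setminus Z_i \qquad (i=1,2).
\end{equation}

\emph{Case 1: $F_1 \cap F_2=\emptyset$.} Here $l_v=l_1+l_2+1$ and $F_v=F_1 \cup F_2$. Put each state of $Z$ into every $Z_i$ for which it belongs to $C_i$. Put each state of $D \setminus Z$ into exactly one $Z_i$, chosen so that the state is not in $F_i$. Then $|Z_1|+|Z_2|=|Z|+|D|$ and $D \subseteq Z_1 \cup Z_2$. By \eqref{eq:sandwich}, the sets $F_1(Y_1)$ and $F_2(Y_2)$ are disjoint and both avoid $Z$. So (F1) gives $l_v(Y)=l_v$ and $F_v(Y) \cap Z=\emptyset$. Moreover,
\[
|Y| \leq 2(l_v-1)-(r_v+|D|)+4+|Z|+|D|=2l_v-r_v+2+|Z|.
\]

\emph{Case 2: $F_1 \cap F_2 \neq \emptyset$.} Here $l_v=l_1+l_2$ and $F_v=F_1 \cap F_2 \subseteq D$. Put each state of $Z \cap D$ into exactly one $Z_i$, chosen so that the state is not in $F_i$, and put nothing else into $Z_1$ or $Z_2$. By \eqref{eq:sandwich}, the intersection of $F_1(Y_1)$ and $F_2(Y_2)$ is nonempty and is contained in $D \setminus Z$. So again $l_v(Y)=l_v$ and $F_v(Y) \cap Z=\emptyset$. This time
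\[
|Y| \leq 2l_v-(r_v+|D|)+4+|Z \cap D|,
\]
which is within the claimed bound if $|D|+|Z \setminus D| \geq 2$.

Otherwise $|D|=1$ and $Z \subseteq D$. It follows that $D=F_v=\{a\}$ for some state $a$, and that $Z=\emptyset$. The set $Y$ exceeds the claimed bound by at most one, so it suffices to remove a taxon without lowering $l_v(Y)$. Since $a \in F_1(Y_1)$, Lemma \ref{lem:spare} gives $x \in Y_1$ with $c_1(Y_1-x,a)=l_1$. We check that $e_v(Y-x,s) \geq l_1+l_2$ for every $s \in \C$.
\begin{itemize}
\item If $s \in C_2$, then $s=a$ or $s \notin C_1$. In either case $c_1(Y_1-x,s) \geq c_1(Y_1-x,a)=l_1$, using (F2) when $s \notin C_1$. Also $c_2(Y_2,s) \geq l_2$.
\item If $s \notin C_2$, then $c_2(Y_2,s)=l_2+1$ by (F2), and $c_1(Y_1-x,s) \geq l_1-1$ by (F4).
\end{itemize}
Thus $l_v(Y-x)=l_v$. The set $Y-x$ contains $Y_2$, so it is nonempty, and it satisfies the claim.
\end{proof}

Combining this lemma with Theorem \ref{thm:states} gives our second main result.

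\begin{Theorem}\label{thm:taxa}
Let $T_1,T_2$ be binary trees on $X$ and let $k \geq 1$ be an integer. Then $\dmp(T_1,T_2) \geq k$ if and only if $\dmp(T_1|Y,T_2|Y) \geq k$ for some $Y \subseteq X$ with $|Y| \leq 3k+1$.
\end{Theorem}

\begin{proof}
The ``if'' direction is Lemma \ref{lem:restrict}. For the converse, let $Y$ be inclusion-minimal with $\dmp(T_1|Y,T_2|Y) \geq k$. Deleting one taxon lowers the distance by at most one (Lemma \ref{lem:restrict}), so the distance on $Y$ is exactly $k$. By Theorem \ref{thm:states} we may assume that some character $f$ on $Y$ with $r \leq k+1$ states has $l_f(T_1|Y)=r-1$ and $l_f(T_2|Y)=r-1+k$. Lemma \ref{lem:witness}, applied to $T_2|Y$, gives $Y' \subseteq Y$ with $l_f(T_2|Y')=r-1+k$ and
\[
|Y'| \leq 2(r-1+k)-r+2=2k+r \leq 3k+1.
\]
As $l_f(T_1|Y') \leq r-1$, the distance on $Y'$ is at least $k$.
\end{proof}

\section{Discussion: lower bounds, two-state characters and open questions}\label{sec:disc}

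\subsection{A matching lower bound for states and taxa}

That $k+1$ states can be necessary for an optimal \emph{convex} character was proved in \cite{FischerKV25}. The argument below covers all optimal characters, so the condition $t>\dmp$ in Corollary \ref{cor:bounded} cannot be weakened. It also shows that Theorem \ref{thm:taxa} is sharp.

\begin{Theorem}\label{thm:lower}
For every $k \geq 1$ there are binary trees $T_1,T_2$ on $3k+1$ taxa with $\dmp(T_1,T_2)=k$ such that every optimal character has at least $k+1$ states, and deleting any taxon lowers the distance.
\end{Theorem}

\begin{proof}
Let $S$ be a binary tree with leaves $\rho,z_1,\dots,z_k$, and let $w_i$ be the neighbour of $z_i$ in $S$. (For $k=1$, $S$ is a single edge and $w_1=\rho$.) To form $T_1$, make each $z_i$ the root of a subtree $((a_i,b_i),c_i)$ on three new taxa. To form $T_2$, use $((a_i,c_i),b_i)$ instead. Exchanging $b_i$ with $c_i$ for all $i$ exchanges the trees, so it is enough to consider $l_f(T_2)-l_f(T_1)$.

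Give $a_i$ and $b_i$ the state $i$, and give $\rho$ and all the $c_i$ the state $0$. This character has score $k$ on $T_1$. Root $T_2$ on the edge incident to $\rho$ and apply (F1). The subtree below $z_i$ contributes one mutation and has the set $\{i\}$ at $z_i$. The $k-1$ interior nodes of $S$ and the root contribute one mutation each. The score on $T_2$ is therefore $2k$, and $\dmp \geq k$.

Now let $f$ be any character. Take an optimal extension to $T_1$, and keep its labels on $S-\{z_1,\dots,z_k\}$. If $w_i$ has label $s_i$, the five edges below $w_i$ that lead to the $i$-th triple form a quartet. This quartet is $a_ib_i|c_iw_i$ in $T_1$ and $a_ic_i|b_iw_i$ in $T_2$. A quartet with $p$ distinct states has score $p-1$, unless two states occur twice each and do not follow its split, in which case the score is $2$. Hence the $i$-th quartet costs at most one more in $T_2$ than in $T_1$, with equality only if
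\begin{equation}\label{eq:pattern}
f(a_i)=f(b_i) \neq f(c_i)=s_i.
\end{equation}
It follows that $\dmp=k$, and that $l_f(T_2)-l_f(T_1)=k$ forces \eqref{eq:pattern} for all $i$.

Suppose that the difference is $k$. The $k$ paths from $a_i$ to $c_i$ in $T_1$ are disjoint and each contains a mutation. So $l_f(T_1) \geq k$, and thus $l_f(T_2) \geq 2k$. In $T_2$, label $z_i$ and the parent of $a_i$ with $f(a_i)$, which uses one mutation below each $z_i$. If two of the states $f(\rho),f(a_1),\dots,f(a_k)$ were equal, we could give that state to all interior nodes of $S$ and use at most $k-1$ further mutations, a contradiction. So $f$ has at least $k+1$ states.

Finally, delete a taxon and let $Y$ be the remaining set. If the deleted taxon belongs to a triple, that triple becomes the same cherry in both trees, and the comparison above bounds the distance by $k-1$. If it is $\rho$, suppose that $l_f(T_2|Y)-l_f(T_1|Y)=k$ for some $f$. Extending $f$ to $\rho$ as in the proof of Lemma \ref{lem:restrict} keeps the difference at $k$, so \eqref{eq:pattern} holds for all $i$. As before, $l_f(T_1|Y) \geq k$. On the other hand $l_f(T_2|Y) \leq k+(k-1)$: label the subtrees as above, and give the rest of $S$, including the now unconstrained leaf $\rho$, the label $f(a_1)$. This is a contradiction.
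\end{proof}

\subsection{Small matchings for two-state characters}

Theorem \ref{thm:ineq} also applies in the setting of \cite{KelkMW21}, where the mutation edges form a matching in the core tree. There it limits the size of the matchings that have to be searched.

\begin{Theorem}\label{thm:two}
If $\dmp^2(T_1,T_2)=k \geq 1$, then this value is attained by a two-state character whose lower score is at most $2k-1$.
\end{Theorem}

\begin{proof}
Name the trees so that some red--blue character $f$ has $l_f(T_2)-l_f(T_1)=k$, and choose such an $f$ with $l_f(T_1)$ as small as possible. Let $M$ be the set of mutations of an optimal extension to $T_1$. Let $B_1,\dots,B_m$ be the blue islands, and let $d_i \geq 1$ be the number of edges of $M$ incident to $B_i$. Then $\sum_i d_i=|M|$.

Let $f_i$ be obtained from $f$ by recolouring the taxa of $B_i$ red. Then $l_{f_i}(T_1) \leq |M|-d_i$. By the choice of $f$ we have $l_{f_i}(T_2)-l_{f_i}(T_1) \leq k-1$, and hence $l_f(T_2)-l_{f_i}(T_2) \geq d_i+1$. Order the colours so that blue is smaller than red. Then \eqref{eq:savings} gives $|M|+m \leq l_f(T_2)=|M|+k$, so there are at most $k$ blue islands. By symmetry there are at most $k$ red islands, and thus $|M|+1 \leq 2k$.
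\end{proof}

\subsection{Open questions}

We do not know whether the bound in Theorem \ref{thm:two} is sharp, or what its analogue is for a fixed number $t \geq 3$ of states. Our proof of Theorem \ref{thm:taxa} uses Fitch's recurrence, so it leaves the non-binary case open. Finally, Theorem \ref{thm:alg} is useful only when $k$ is small compared with $n$. It does not improve the worst-case running time $O(1.6181^n)$ of \cite{KelkS17} for $\dmp$.

\section*{Appendix A: Fitch's recurrence on subsets of taxa}

We justify the facts used in Section \ref{sec:taxa}. Give $v$ a parent with label $s$. If $s \in F_v(Y)$, the new edge costs nothing. Otherwise we pay at least one extra mutation, either on the new edge or inside $T_v$, and one is enough. So $c_v(Y,s)$ has the stated meaning, and the formula for $e_v(Y,s)$ follows.

\begin{itemize}
\item[(F1)] The quantity $e_v(Y,s)$ equals $l_1(Y_1)+l_2(Y_2)$ plus the number of the two sets $F_1(Y_1),F_2(Y_2)$ that do not contain $s$. Both sets are nonempty, and minimising over $s$ gives the recurrence.
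\item[(F2)] If $Y=\emptyset$, every constant labelling is allowed. If $Y \neq \emptyset$ and $v$ has a label outside $f(Y)$, then the maximal connected set of nodes around $v$ with that label contains no taxon of $Y$. Giving it the label of an adjacent node saves a mutation.
\item[(F3)] A labelling that agrees with $f$ on $X_v$ also agrees with it on $Y$. If the two minima are equal, a minimum labelling for $X_v$ is thus also one for $Y$.
\item[(F4)] Removing a constraint cannot raise the minimum. Conversely, restoring the correct state at one taxon adds at most one mutation, since the taxon is incident to only one edge.
\end{itemize}

\end{document}
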